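\documentclass[journal,onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{Asymptotic Tightness of the Johnson Bound for Sparse Constant Weight Codes, and the Rate Penalty of Subblock Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Johnson's bound states that a binary code of length $n$, constant weight $w$ and distance $2(w-t+1)$ has at most $\binom nt/\binom wt$ codewords. R\"odl proved that the bound is asymptotically attained for fixed $w$. For large $w$ and $t$ proportional to $w$, the known constructions miss it by a factor exponential in $w$. We prove that the bound is attained up to a factor $e^{o(w)}$, for every $t$, whenever $w\to\infty$ and $w=o(n)$. For $t<w$ and $n\ge4w^2(w-t)$ the factor is only $O(\sqrt{w-t})$. This determines the asymptotic rate of constant weight codes of relative weight $\omega$ up to $o(\omega)$: at relative distance $2\omega(1-a)$ it exceeds the Gilbert--Varshamov rate by $(h(a)+o(1))\omega$, where $h$ is the binary entropy. We apply the result to a question of Tandon, Kiah and Motani on the rate lost by constraining the weight of each subblock. For long subblocks with few zeros, we show that the loss is positive on all but a vanishing fraction of the range of distances with positive rate. With one zero per subblock, we find its leading term exactly.
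\end{abstract}

\section{Introduction}
A code that delivers energy as well as information needs many ones in every short stretch of a codeword. Two ways to ensure this are to fix the weight of each subblock, giving \emph{constant subblock-composition codes} (CSCCs), and to bound that weight from below, giving \emph{subblock energy-constrained codes} (SECCs). The same constraints on the whole codeword give \emph{constant weight codes} (CWCs) and \emph{heavy weight codes} (HWCs).

Tandon, Kiah and Motani \cite{TKM} showed that subblock constraints strictly lower the asymptotic rate at small relative distance. They asked whether this persists for as long as the rates are positive. A basic obstacle is that the rate of CWCs is itself unknown, and the gap between its upper and lower bounds can hide the penalty. In this paper we determine the CWC rate to the required precision when the fraction of ones, or of zeros, is small. The answer is given by Johnson's upper bound of 1962.

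\subsection{Notation}
All logarithms are natural, so rates are in nats. We write $h$ for the binary entropy function and $D(x\|y)=x\ln\frac xy+(1-x)\ln\frac{1-x}{1-y}$. The letter $C$ without arguments denotes an absolute constant that may change between occurrences. Our error terms are expressed through
\[
E(\omega)\triangleq\omega^{1/4}\sqrt{\ln(1/\omega)},
\]
which tends to $0$ with $\omega$.

Let $A(n,d,w)$ be the largest size of a binary code with length $n$, distance at least $d$ and constant weight $w$. We identify words with their supports. For $1\le t\le w\le n$, put $s\triangleq w-t$ and
\[
P(n,w,t)\triangleq A(n,2(s+1),w).
\]
This is the largest number of $w$-subsets of an $n$-set of which any two share at most $t-1$ points. No $t$-set lies in two codewords, which gives the \emph{Johnson bound} \cite{Johnson}
\begin{equation}\label{eq:J}
P(n,w,t)\le J(n,w,t)\triangleq\frac{\binom nt}{\binom wt}=\frac{\binom nw}{\binom{n-t}{s}} .
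\end{equation}

For subblock constraints we follow \cite{TKM}. Consider codes of distance at least $d$ whose words consist of $m$ subblocks of length $L$. Their largest size is $C(m,L,d,w_s)$ if each subblock has weight exactly $w_s$, and $S(m,L,d,w_s)$ if each has weight at least $w_s$. The rates of CWCs and CSCCs are
\[
\alpha(\delta,\omega)\triangleq\limsup_{n\to\infty}\frac{\ln A(n,\lfloor\delta n\rfloor,\lfloor\omega n\rfloor)}{n},\qquad
\gamma(L,\delta,w_s/L)\triangleq\limsup_{m\to\infty}\frac{\ln C(m,L,\lfloor\delta mL\rfloor,w_s)}{mL}.
\]
The rates $\eta(\delta,\omega)$ of HWCs and $\sigma(L,\delta,w_s/L)$ of SECCs are defined likewise. At relative weight $\omega=w_s/L$ the three rate penalties are
\[
G_{\alpha-\gamma}\triangleq\alpha-\gamma,\qquad G_{\eta-\sigma}\triangleq\eta-\sigma,\qquad G_{\sigma-\gamma}\triangleq\sigma-\gamma .
\]
The rate $\alpha(\delta,\omega)$ is positive exactly when $\delta<\delta^*\triangleq2\omega(1-\omega)$. It is convenient to write $\delta=2\omega(1-a)$, so that $a$ is the limiting value of $t/w$, and to put
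\[
c(a)\triangleq a+(1-a)\ln(1-a)=\int_0^a\ln\frac1{1-x}\,dx .
\]

\subsection{Previous Work}
Settling a conjecture of Erd\H{o}s and Hanani, R\"odl \cite{Rodl} proved that $P=(1-o(1))J$ for fixed $w$ and $t$. Kuzjurin \cite{Kuzjurin} studied how fast $w$ may grow when $t$ stays fixed. For fixed $s$ and $w=o(n)$, the codes of Graham and Sloane \cite{GS} give $P\ge(1-o(1))J/s!$.

Now let $w=\omega n$ and $t=aw$, with $\omega$ small. The Johnson bound and the Gilbert--Varshamov (GV) bound give
\begin{equation}\label{eq:old}
c(a)-h(a)-O(\omega)\ \le\ \frac{\alpha(\delta,\omega)}{\omega}-a\ln\frac1\omega\ \le\ c(a)+O(\omega).
\end{equation}
Ericson and Zinoviev \cite{EZ} showed that the GV bound is not always tight. They applied the Kautz--Singleton concatenation \cite{KS} to the algebraic-geometry codes of Tsfasman, Vl\u{a}du\c{t} and Zink \cite{TVZ}. The resulting lower bound on the middle term of \eqref{eq:old} tends to $0$ with $\omega$. Both lower bounds therefore stay below $c(a)$ for every $0<a<1$, and to our knowledge the limit of the middle term was not known for any such $a$.

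Upper bounds for constant weight codes were strengthened by linear programming in \cite{MRRW}. There has been much recent progress on upper bounds, for unrestricted codes \cite{AG,Salmon} and for constant weight and constant composition codes \cite{ABCR1,ABCR2}. Our results show that no upper bound can lower the constant $c(a)$ in \eqref{eq:old}.

Chee \emph{et al.} \cite{Chee} studied CSCCs under the name multiply constant-weight codes, and gave Johnson-type bounds for them. Sphere-packing bounds for CSCCs and SECCs appear in \cite{TKM,KTM}. The penalties in \cite{TKM} are obtained by comparing a GV bound with a sphere-packing bound. If $L-w_s$ is fixed, that comparison covers only a fraction $O(1/\ln L)$ of the interval $(0,\delta^*)$. We will use the following result of Bachoc \emph{et al.} \cite{Bachoc}:
\begin{equation}\label{eq:Bachoc}
\eta(\delta,\omega)=\alpha(\delta,\omega)\qquad\text{for }1/2\le\omega\le1 .
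\end{equation}

\subsection{Our Contributions}
\begin{enumerate}
\item We prove that $P(n,w,t)=J(n,w,t)\,e^{-o(w)}$, uniformly in $t$, whenever $w\to\infty$ and $w=o(n)$ (Theorem~\ref{thm:main}). If $s\ge1$ and $n\ge4w^2s$, the loss is only a factor $O(\sqrt s)$ (Theorem~\ref{thm:poly}).
\item We deduce that the upper bound in \eqref{eq:old} is the truth (Theorem~\ref{thm:rate}):
\[
\alpha\big(2\omega(1-a),\omega\big)=\omega\Big(a\ln\frac1\omega+c(a)+O(E(\omega))\Big).
\]
\item For $1\le L-w_s\le L^{1/6}$, we show that $G_{\alpha-\gamma}$ and $G_{\eta-\sigma}$ are positive for all $0<\delta\le(1-o(1))\delta^*$ as $L\to\infty$ (Theorem~\ref{thm:positive}).
\item For fixed $L-w_s$ and $a$, we show that $LG_{\alpha-\gamma}$ and $LG_{\eta-\sigma}$ have the same positive limit, while $LG_{\sigma-\gamma}\to0$. For $w_s=L-1$ the limit is $c(a)$ (Theorem~\ref{thm:limit}).
\end{enumerate}

\section{Bounds on Optimal Code Size}

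\subsection{CWC Code Size}
The Kautz--Singleton map sends a word $u\in\F_Q^K$ to its graph $\{(i,u_i)\}$, a set of size $K$. We intersect this graph with a small set of $n$ points, and keep only the words that meet it in exactly $w$ points. For a Reed--Solomon code of dimension $t$, any $t$ points in distinct coordinates lie on exactly one graph. The number of further points of our set on that graph is roughly Poisson with mean $n/Q$. We choose $Q\approx n/s$, where the usual concatenation has $Q=n/w$. The words kept are then atypical, but a $t$-set extends to one of them with probability of order $1/\sqrt s$.

Restricting a finite geometry to a subset of its points was used for covering designs with fixed parameters by Gordon, Kuperberg, Patashnik and Spencer \cite{GKPS}. Averaging over translates, which we also use, is the classical Bassalygo--Elias argument.

Let $1\le t\le K$ and $g\ge0$. A \emph{$(K,t,g)_Q$ outer code} is a set of at least $Q^{t-g}$ words of $\F_Q^K$, any two of which agree in at most $t-1$ coordinates. The following lemma collects the standard examples in a form valid at every length.

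\begin{lemma}\label{lem:outer}
Let $1\le t\le K$.

(i) If $Q\ge K$ is a prime power, there is a $(K,t,0)_Q$ outer code.

(ii) If $Q=p^2$ with $p\ge5$ prime, there is a $(K,t,3K/p)_Q$ outer code.
\end{lemma}
\begin{IEEEproof}
For (i), evaluate the polynomials of degree less than $t$ at $K$ distinct elements. This also proves (ii) when $K\le Q$.

More generally, take a smooth, projective, absolutely irreducible curve over $\F_Q$ of genus $g$, with $K$ rational points. Choose a divisor of degree $t-1$ whose support avoids these points. Its Riemann--Roch space has dimension at least $t-g$, and a nonzero function in it vanishes at no more than $t-1<K$ of the points. Evaluation therefore gives a $(K,t,g)_Q$ outer code.

For a prime $N\ne p$, the modular curve $X_0(N)$ over $\F_{p^2}$ has genus at most $(N+1)/12$ and at least $(p-1)(N+1)/12$ rational points \cite{TVZ,Ihara}. Suppose $K>p^2$, and choose a prime $N$ between $12K/(p-1)$ and $24K/(p-1)$. Then $N>p$, the curve has at least $K$ rational points, and its genus is at most $2K/(p-1)+1/12\le3K/p$.
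\end{IEEEproof}

The next proposition is the construction.

\begin{proposition}\label{prop:induced}
Suppose that a $(K,t,g)_Q$ outer code exists. For all integers $1\le B\le Q$ and $t\le w\le K$,
\begin{equation}\label{eq:induced}
P(KB,w,t)\ge Q^{t-g}\binom Kw\Big(\frac BQ\Big)^w\Big(1-\frac BQ\Big)^{K-w}.
\end{equation}
\end{proposition}
\begin{IEEEproof}
Let $\mathcal U$ be the outer code. Fix $Y\subseteq\F_Q$ with $|Y|=B$, and take $\{1,\dots,K\}\times Y$ as the ground set. For $u\in\F_Q^K$ define
\[
H(u)\triangleq\{(i,u_i):u_i\in Y\}.
\]
Let $z\in\F_Q^K$. For distinct $u,u'\in\mathcal U$, the words $z+u$ and $z+u'$ agree in at most $t-1$ coordinates, so $|H(z+u)\cap H(z+u')|\le t-1<w$. Hence those sets $H(z+u)$ that have size $w$ are distinct, and there are at most $P(KB,w,t)$ of them.

If $z$ is uniformly random, then for each $u$ the size $|H(z+u)|$ is binomial with parameters $K$ and $B/Q$. The expected number of sets of size $w$ is thus at least the right side of \eqref{eq:induced}.
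\end{IEEEproof}

We now compare this count with the Johnson bound, at an arbitrary length $n$.

\begin{proposition}\label{prop:compare}
Let $1\le t<w$, and let $K_0$ be an integer with $4w\le K_0\le n$. Let $Q=(1+\epsilon)n/s$ be a prime power, where $\epsilon\ge0$, and put $\mu\triangleq n/Q$. Suppose that a $(K,t,g)_Q$ outer code exists for every $K_0\le K\le2K_0$. Then
\begin{align}
\frac{P(n,w,t)}{J(n,w,t)}&\ge\frac{\mu^se^{-\mu}}{s!}\;Q^{-g}\,e^{-5w^2/K_0}\label{eq:poisson}\\
&\ge\frac1{e\sqrt s}\exp\Big(-s\epsilon^2-g\ln Q-\frac{5w^2}{K_0}\Big).\label{eq:compare}
\end{align}
\end{proposition}
\begin{IEEEproof}
Put $B=\lfloor n/K_0\rfloor$ and $K=\lceil n/B\rceil$. Since $B\ge\max\{1,n/(2K_0)\}$, we have
\[
K_0\le K\le\min\{2K_0,n\},\qquad (K-1)B<n\le KB .
\]
Also $\mu\le s<w$, so $B/Q\le2\mu/K\le1/2$.

Restricting a code on $KB$ points to the codewords inside a random $n$-subset gives $P(n,w,t)/\binom nw\ge P(KB,w,t)/\binom{KB}w$. By Proposition~\ref{prop:induced},
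\begin{equation}\label{eq:density}
\frac{P(n,w,t)}{\binom nw}\ge Q^{-s-g}\cdot\frac{\binom KwB^w}{\binom{KB}w}\cdot\Big(1-\frac BQ\Big)^{K-w}.
\end{equation}
For $0\le x\le1/2$ we have $1-x\ge e^{-x-x^2}\ge e^{-2x}$. Using $\binom{KB}w\le(KB)^w/w!$, we obtain
\[
\frac{\binom KwB^w}{\binom{KB}w}\ge\prod_{i=0}^{w-1}\Big(1-\frac iK\Big)\ge e^{-w^2/K}.
\]
Using $(K-w)B/Q\le\mu$, we obtain
\[
\Big(1-\frac BQ\Big)^{K-w}\ge e^{-\mu(1+B/Q)}\ge e^{-\mu-2w^2/K}.
\]
Finally, since $4w\le K\le n$,
\[
\binom{n-t}s\ge\frac{(n-w)^s}{s!}\ge\frac{n^s}{s!}\,e^{-2sw/n}\ge\frac{n^s}{s!}\,e^{-2w^2/K}.
\]
Multiply \eqref{eq:density} by $\binom{n-t}s$. By \eqref{eq:J}, these three estimates give \eqref{eq:poisson}.

For \eqref{eq:compare}, use $s!\le e\sqrt s\,(s/e)^s$ and $\mu=s/(1+\epsilon)$:
\[
\frac{\mu^se^{-\mu}}{s!}\ge\frac1{e\sqrt s}\exp\Big(-s\Big[\ln(1+\epsilon)-\frac\epsilon{1+\epsilon}\Big]\Big).
\]
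The bracket is at most $\epsilon-\epsilon/(1+\epsilon)\le\epsilon^2$.
\end{IEEEproof}

To choose $Q$ we use a consequence of Ingham's theorem \cite{Ingham}: the least prime not below $x\ge1$ is $x+O(x^{2/3})$. The following is our main result.

\begin{theorem}[Tightness of the Johnson bound]\label{thm:main}
There is an absolute constant $C$ such that, for all $1\le t\le w\le n/2$,
\begin{equation}\label{eq:main}
0\le\ln\frac{J(n,w,t)}{P(n,w,t)}\le C\,w\,E(w/n)+\tfrac12\ln w+1 .
\end{equation}
In particular, if $w\to\infty$ and $w=o(n)$, then uniformly in $t$,
\[
A\big(n,2(w-t+1),w\big)=\frac{\binom nt}{\binom wt}\,e^{-o(w)} .
\]
\end{theorem}
\begin{IEEEproof}
The left inequality is \eqref{eq:J}. If $t=w$ then $P=J$, so assume $s\ge1$. Write $\omega=w/n$ and $E=E(\omega)$. Fix an absolute constant $0<\omega_0\le1/25$ such that $\omega\le E\le1/4$ whenever $\omega\le\omega_0$.

If $\omega_0<\omega\le1/2$, then $E$ is bounded below by a positive constant. In this case $P\ge1$ and $\ln J\le\ln\binom nw\le w\ln(e/\omega_0)$, which gives \eqref{eq:main}.

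Suppose $\omega\le\omega_0$. Let $p$ be the least prime not below $\sqrt{n/s}$, and set
\[
Q=p^2,\qquad K_0=\lceil w/E\rceil .
\]
Since $n/s\ge1/\omega$, we have $p\ge5$ and $Q=(1+\epsilon)n/s$ with $0\le\epsilon=O(\omega^{1/6})$. Also $4w\le K_0\le\min\{n,2w/E\}$. By Lemma~\ref{lem:outer}(ii), Proposition~\ref{prop:compare} applies with $g=6K_0/p$.

The function $(\ln x)/\sqrt x$ decreases for $x\ge e^2$, and $Q\ge1/\omega\ge25$. Hence $(\ln Q)/p\le\sqrt\omega\,\ln(1/\omega)=E^2$. The three terms in the exponent of \eqref{eq:compare} therefore satisfy
\[
s\epsilon^2=O(w\omega^{1/3})=O(wE),\qquad g\ln Q\le6K_0E^2\le12wE,\qquad\frac{5w^2}{K_0}\le5wE .
\]
This proves \eqref{eq:main}.
\end{IEEEproof}

For smaller weights Reed--Solomon codes suffice, and the loss is no longer exponential at all.

\begin{theorem}\label{thm:poly}
There is an absolute constant $C$ such that, if $1\le t<w$ and $n\ge4w^2s$, then
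\[
\frac{J(n,w,t)}{C\sqrt s}\le P(n,w,t)\le J(n,w,t).
\]
Moreover, for fixed $s\ge1$ and $w=o(\sqrt n)$, we have $P(n,w,t)\ge(1-o(1))\dfrac{s^se^{-s}}{s!}J(n,w,t)$.
\end{theorem}
\begin{IEEEproof}
Let $Q$ be the least prime not below $n/s$, and take $K_0=2w^2$. Since $w\ge2$, we have $4w\le K_0\le n$. Since $2K_0\le Q$, Lemma~\ref{lem:outer}(i) allows $g=0$. Finally $n/s\ge s^2$, so $s\epsilon^2=O(s\,(n/s)^{-2/3})=O(1)$. The first claim follows from \eqref{eq:compare}.

For the second, keep the same $Q$ and take $K_0=\lfloor n/(2s)\rfloor$. Then $g=0$, $\mu\to s$ and $w^2/K_0\to0$ in \eqref{eq:poisson}.
\end{IEEEproof}

\emph{Remark}: The first claim covers every $t<w$ when $w\le(n/4)^{1/3}$. The second improves on the Graham--Sloane bound by the factor $(s/e)^s$ for $s\ge3$.

\subsection{CSCC and SECC Code Sizes}
We need three elementary comparisons. The first is the iterated form of the Johnson-type bound in \cite{Chee}, and the third is a standard product construction.

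\begin{proposition}\label{prop:sub}
Let $1\le v\le L$ and $1\le d\le2mv$, and put $t=mv-\lceil d/2\rceil+1$.

(i) If $t_1+\dots+t_m=t$ with integers $0\le t_i\le v$, then
\[
C(m,L,d,v)\le\prod_{i=1}^m\binom L{t_i}\Big/\binom v{t_i}.
\]

(ii) We have $C(m,L,d,v)=C(m,L,d,L-v)\le S(m,L,d,L-v)\le C(m,L+v,d,v)$.

(iii) If an $(mv,t,g)_Q$ outer code exists and $1\le q\le Q$, then
\[
C(m,qL,d,v)\ge C(m,L,d,v)\,Q^{t-g}(q/Q)^{mv}.
\]
\end{proposition}
\begin{IEEEproof}
Two words of weight $mv$ are at distance at least $d$ if and only if they share at most $t-1$ ones.

(i) Consider the $t$-sets having $t_i$ points in the $i$th subblock. Each codeword contains $\prod_i\binom v{t_i}$ of them, and none lies in two codewords.

(ii) The equality follows by complementing, and the first inequality holds by definition. For the second, complement the SECC, so that each subblock has some weight $k\le v$. Append the string $1^{v-k}0^k$ to that subblock. Every subblock now has length $L+v$ and weight $v$, and no distance has decreased.

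(iii) Fix $Y\subseteq\F_Q$ of size $q$. By averaging, some translate of the outer code meets $Y^{mv}$ in a set $\mathcal V$ of at least $Q^{t-g}(q/Q)^{mv}$ words. Replace each coordinate $x$ of an optimal CSCC by the $q$ coordinates $\{x\}\times Y$. From a codeword $\{x_1<\dots<x_{mv}\}$ and a word $u\in\mathcal V$, form the set $\{(x_j,u_j):1\le j\le mv\}$. Two such sets share at most $t-1$ points if they come from different codewords. The same holds if they come from one codeword and different words of $\mathcal V$.
\end{IEEEproof}

\section{Asymptotic Bounds on Rate}

\subsection{CWC Rate}
For $\delta=2\omega(1-a)$, the asymptotic Johnson and GV bounds are
\[
\alpha_J(\delta,\omega)\triangleq h(a\omega)-\omega h(a),\qquad
\alpha_{GV}(\delta,\omega)\triangleq h(\omega)-\omega h(a)-(1-\omega)h\Big(\frac{(1-a)\omega}{1-\omega}\Big),
\]
the latter being a lower bound for $\delta<\delta^*$.

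\begin{theorem}[Rate of sparse CWCs]\label{thm:rate}
Let $0<\omega\le1/2$, $0<a<1$ and $\delta=2\omega(1-a)$. Then
\begin{equation}\label{eq:rate0}
\alpha_J(\delta,\omega)-C\omega E(\omega)\le\alpha(\delta,\omega)\le\alpha_J(\delta,\omega).
\end{equation}
Consequently, with absolute implied constants,
\begin{align}
\alpha(\delta,\omega)&=\omega\Big(a\ln\frac1\omega+c(a)+O(E(\omega))\Big),\label{eq:rate}\\
\alpha(\delta,\omega)-\alpha_{GV}(\delta,\omega)&=\omega\big(h(a)+O(E(\omega))\big).\label{eq:GVgap}
\end{align}
The same estimates hold with $\alpha(\delta,1-\omega)$ in place of $\alpha(\delta,\omega)$.
\end{theorem}
\begin{IEEEproof}
Put $w=\lfloor\omega n\rfloor$, $d=\lfloor\delta n\rfloor$ and $t=w-\lceil d/2\rceil+1$. For large $n$ we have $1\le t\le w$ and $A(n,d,w)=P(n,w,t)$. Since $t/n\to a\omega$, we have $\frac1n\ln J(n,w,t)\to\alpha_J(\delta,\omega)$. Dividing \eqref{eq:main} by $n$ gives \eqref{eq:rate0}. For $\alpha(\delta,1-\omega)$ with $\omega<1/2$, complement the words and argue in the same way with $w=\lceil\omega n\rceil$.

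The expansion $h(x)=x\ln(e/x)+O(x^2)$ gives
\[
\alpha_J=\omega\Big(a\ln\frac1\omega+c(a)\Big)+O(\omega^2),\qquad
\alpha_{GV}=\omega\Big(a\ln\frac1\omega+c(a)-h(a)\Big)+O(\omega^2).
\]
Since $\omega=O(E(\omega))$, equations \eqref{eq:rate} and \eqref{eq:GVgap} follow.
\end{IEEEproof}

The construction also gives a bound with no unspecified constants.

\begin{proposition}\label{prop:explicit}
Let $Q$ be an even power of a prime, let $1\le B\le Q$ be an integer, and suppose $\lambda\triangleq B\omega\le1$. For $0<\omega\le 1/2$ and $0<a<1$,
\[
\alpha\big(2\omega(1-a),\omega\big)\ge\frac1B\Big[\Big(a\lambda-\frac1{\sqrt Q-1}\Big)\ln Q-D\Big(\lambda\,\Big\|\,\frac BQ\Big)\Big].
\]
\end{proposition}
\begin{IEEEproof}
There are curves over $\F_Q$ with $K\to\infty$ rational points and genus $g$ such that $g/K\to1/(\sqrt Q-1)$ \cite{Ihara,TVZ}. They give outer codes as in the proof of Lemma~\ref{lem:outer}. Apply \eqref{eq:induced} at length $n=KB$, with $w$ and $t$ as in the proof of Theorem~\ref{thm:rate}. Then $w/K\to\lambda$ and $t/K\to a\lambda$, and the claim follows from Stirling's formula.
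\end{IEEEproof}

The case $B=Q$, $\lambda=1$ is the bound of Ericson and Zinoviev \cite{EZ}.

\subsection{CSCC and SECC Rates}
For $1\le v\le L$ and $0<a<1$, define the rate per subblock
\[
r_v(L,a)\triangleq\limsup_{m\to\infty}\frac1m\ln C\big(m,L,\lfloor2mv(1-a)\rfloor,v\big).
\]
Appending zeros to the subblocks shows that $r_v(L,a)$ is nondecreasing in $L$. If $L\ge2v$ and $\delta=2v(1-a)/L$, then Proposition~\ref{prop:sub}(ii) gives
\begin{equation}\label{eq:sandwich}
r_v(L,a)=L\gamma(L,\delta,v/L)=L\gamma(L,\delta,1-v/L)\le L\sigma(L,\delta,1-v/L)\le r_v(L+v,a).
\end{equation}

\begin{proposition}\label{prop:cscc}
Put $I_v(a)\triangleq\int_0^{av}\ln\frac{v}{v-\lfloor x\rfloor}\,dx$. For all $L\ge v$,
\begin{equation}\label{eq:csccJ}
r_v(L,a)\le av\ln(L/v)+I_v(a).
\end{equation}
Moreover, the limit $\kappa_v(a)\triangleq\lim_{L\to\infty}\big(r_v(L,a)-av\ln(L/v)\big)$ exists, and $0\le\kappa_v(a)\le I_v(a)$.
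\end{proposition}
\begin{IEEEproof}
In Proposition~\ref{prop:sub} we have $t/m\to av$. Apply part (i) with every $t_i$ equal to $\lfloor t/m\rfloor$ or $\lceil t/m\rceil$. Since $\binom Lj/\binom vj\le\prod_{i=0}^{j-1}L/(v-i)$, we obtain
\[
\frac1m\ln C(m,L,d,v)\le\int_0^{t/m}\ln\frac{L}{v-\lfloor x\rfloor}\,dx .
\]
Letting $m\to\infty$ proves \eqref{eq:csccJ}.

Write $f(L)=r_v(L,a)-av\ln(L/v)$ and fix $L_0\ge v$. For large $L$, let $q=\lfloor L/L_0\rfloor$, let $p$ be the least prime not below $\sqrt q$, and let $Q=p^2$. Lemma~\ref{lem:outer}(ii) supplies an outer code for every $m$. Monotonicity and Proposition~\ref{prop:sub}(iii) therefore give
\[
r_v(L,a)\ge r_v(qL_0,a)\ge r_v(L_0,a)+v\Big(a\ln q-\frac{3\ln Q}{p}-\ln\frac Qq\Big).
\]
As $L\to\infty$, the last two terms tend to $0$ and $\ln q=\ln(L/L_0)+o(1)$. Hence $\liminf_{L\to\infty}f(L)\ge f(L_0)$ for every $L_0$, so $f$ converges to its supremum. That supremum lies between $f(v)=0$ and $I_v(a)$.
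\end{IEEEproof}

\section{Rate Penalty of Subblock Constraints}
Throughout this section $1\le v\le L/2$, $0<a<1$ and $\delta=2v(1-a)/L$. Unless stated otherwise $w_s=L-v$, so a subblock may contain $v$ zeros. This is the high-weight setting that arises in energy transfer. Define
\[
\Delta_v(a)\triangleq vc(a)-I_v(a)=\int_0^{av}\ln\frac{v-\lfloor x\rfloor}{v-x}\,dx .
\]

\subsection{Range of Positive Penalty}
\begin{lemma}\label{lem:Delta}
We have $\Delta_v(a)\ge a^2/4$.
\end{lemma}
\begin{IEEEproof}
By $\ln\frac1{1-y}\ge y$, the integrand is at least $(x-\lfloor x\rfloor)/v$. If $av\le1$, the integral is thus at least $a^2v/2$. Otherwise it is at least $\lfloor av\rfloor/(2v)\ge a/4$.
\end{IEEEproof}

\begin{theorem}\label{thm:positive}
There is an absolute constant $C$ such that
\begin{equation}\label{eq:positive}
G_{\alpha-\gamma}\ge G_{\eta-\sigma}\ge\frac1L\Big(\Delta_v(a)-C\,v\,E(v/L)\Big).
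\end{equation}
The last expression also bounds $G_{\alpha-\gamma}$ from below when $w_s=v$. Hence, for every $\varepsilon>0$, all sufficiently large $L$ and all $1\le v\le L^{1/6}$, these penalties are strictly positive throughout
\[
0<\delta\le(1-\varepsilon)\delta^* .
\]
\end{theorem}
\begin{IEEEproof}
By \eqref{eq:Bachoc} and Theorem~\ref{thm:rate},
\begin{equation}\label{eq:Lalpha}
L\eta=L\alpha=av\ln(L/v)+vc(a)+O\big(vE(v/L)\big).
\end{equation}
By \eqref{eq:sandwich} and \eqref{eq:csccJ},
\[
L\gamma\le L\sigma\le av\ln\frac{L+v}v+I_v(a)\le av\ln(L/v)+I_v(a)+\frac{v^2}L .
\]
Subtracting, and using $v/L=O(E(v/L))$, proves \eqref{eq:positive}. The estimates for $\alpha$ and $\gamma$ also hold at $w_s=v$.

Since $\delta^*<2v/L$, the condition $0<\delta\le(1-\varepsilon)\delta^*$ implies $\varepsilon<a<1$. Lemma~\ref{lem:Delta} then gives $\Delta_v(a)\ge\varepsilon^2/4$. For $v\le L^{1/6}$ we have $vE(v/L)\le L^{-1/24}\sqrt{\ln L}$, which tends to $0$.
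\end{IEEEproof}

\subsection{Size of the Penalty}
The next theorem compares all three penalties at order $1/L$.

\begin{theorem}\label{thm:limit}
Fix $v\ge1$ and $0<a<1$. There is a number $\Pi_v(a)$, with $0<\Delta_v(a)\le\Pi_v(a)\le vc(a)$, such that
\[
\lim_{L\to\infty}LG_{\alpha-\gamma}=\lim_{L\to\infty}LG_{\eta-\sigma}=\Pi_v(a),\qquad
\lim_{L\to\infty}LG_{\sigma-\gamma}=0 .
\]
If $av\le1$, then $\Pi_v(a)=vc(a)$. In particular, for $w_s=L-1$ and every $0<a<1$,
\[
\Pi_1(a)=a+(1-a)\ln(1-a).
\]
\end{theorem}
\begin{IEEEproof}
By \eqref{eq:sandwich} and Proposition~\ref{prop:cscc}, both $L\gamma$ and $L\sigma$ equal $av\ln(L/v)+\kappa_v(a)+o(1)$. Comparing with \eqref{eq:Lalpha} gives the three limits, with $\Pi_v(a)=vc(a)-\kappa_v(a)$. The bounds on $\Pi_v(a)$ follow from $0\le\kappa_v(a)\le I_v(a)$. If $av\le1$, then $I_v(a)=0$.
\end{IEEEproof}

In this regime, allowing heavier subblocks recovers none of the leading-order penalty.

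\section{Numerical Results}
Table~\ref{tab:num} lists bounds on the quantity $\alpha(\delta,\omega)/\omega-a\ln(1/\omega)$ from \eqref{eq:old}, at $a=1/2$. Its limit is $c(1/2)\approx0.153$. The GV bound stays about $\ln2$ below this value. The first row coincides with the Ericson--Zinoviev bound, which is negative at every $\omega$ where it applies.

\begin{table}[h]
\centering
\caption{Bounds on $\alpha(\delta,\omega)/\omega-\frac12\ln(1/\omega)$ at $\delta=\omega$, rounded to three decimals}
\label{tab:num}
\begin{tabular}{|c|c|c|c|c|}
\hline
$\omega$ & $(Q,B)$ & GV & Proposition~\ref{prop:explicit} & Johnson\\
\hline
$2^{-10}$ & $(2^{10},2^{10})$ & $-0.540$ & $-0.224$ & $0.153$\\
$2^{-19}$ & $(2^{20},2^{17})$ & $-0.540$ & $0.062$ & $0.153$\\
$2^{-29}$ & $(2^{30},2^{25})$ & $-0.540$ & $0.135$ & $0.153$\\
$2^{-39}$ & $(2^{40},2^{32})$ & $-0.540$ & $0.149$ & $0.153$\\
\hline
\end{tabular}
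\end{table}

With one zero per subblock, the limiting penalty $\Pi_1(a)$ is about $0.403$, $0.153$ and $0.034$ nats per subblock when $\delta/\delta^*$ tends to $1/4$, $1/2$ and $3/4$, respectively.

\section{Concluding Remarks}
We showed that the Johnson bound gives the size of optimal constant weight codes up to a factor $e^{o(w)}$, at every distance, whenever $w\to\infty$ and $w=o(n)$. This determines $\alpha(\delta,\omega)$ up to $O(\omega^{5/4}\sqrt{\ln(1/\omega)})$, which is precise enough to exhibit the cost of subblock constraints when the subblocks are long and contain few zeros.

The question of \cite{TKM} is not fully settled. Our results do not cover distances very close to $\delta^*$ or balanced subblocks, and they do not decide whether the smaller gap $G_{\sigma-\gamma}$ is positive. The value of $\Pi_v(a)$ for $av>1$ is also open. Finally, it would be interesting to know whether the factor $\sqrt s$ in Theorem~\ref{thm:poly} can be replaced by $1+o(1)$. That would extend R\"odl's theorem to all $t$ for weights growing as a power of $n$.

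\end{document}
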